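\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\mathrm d}
\newcommand{\E}{\mathcal E}

\title{Linking numbers and the multiplicity of the eigenvalues\\
of the Hodge--de~Rham Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\textsc{R\'esum\'e.---}
Nous donnons une preuve courte du th\'eor\`eme de P.~Jammes sur la
prescription, avec multiplicit\'e, des premi\`eres valeurs propres du
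laplacien de Hodge--de~Rham et du volume. Elle ram\`ene le probl\`eme \`a
une matrice d'enlacement, et vaut d\`es la dimension~3.

\medskip
\textsc{Abstract.---}
We give a short proof of P.~Jammes' theorem that the first eigenvalues of
the Hodge--de~Rham Laplacian, with their multiplicities, can be prescribed
together with the volume. The proof reduces the problem to a linking
matrix. It applies to coexact $p$-forms for $1\le p\le\frac n2-1$ in every
dimension $n\ge4$, with no simplicity assumption, and to coexact $1$-forms
in dimension~3.

Keywords: Hodge--de~Rham Laplacian, multiplicity of eigenvalues, linking
numbers.
}

\section{Introduction}

On a closed surface, the topology bounds the multiplicity of each
eigenvalue of the Laplacian (S.~Y.~Cheng \cite{ch76}). From dimension~3 on
there is no such constraint: by a theorem of Y.~Colin de Verdi\`ere
(\cite{cdv86}, \cite{cdv87}), every finite nondecreasing list of positive
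numbers is the beginning of the nonzero spectrum of some metric.

For differential forms, P.~Gu\'erini \cite{gu04} prescribed the volume and
finitely many simple eigenvalues. P.~Jammes obtained double eigenvalues in
\cite{ja09}, and then arbitrary multiplicities in dimension at least~6 in
\cite{ja11}, apart from the middle degree and the first coexact eigenvalue
on $1$-forms. In \cite{ja12} he lifted these restrictions in dimension at
least~4, but for the Witten Laplacian, where a weight function is available
in addition to the metric. The purpose of this article is to give a short
and self-contained proof of the main theorem of \cite{ja11}. The proof also
removes several of its hypotheses.

Throughout, $M$ is a closed connected oriented manifold of dimension
$n\ge3$. Given a metric $g$, we write
\begin{equation}
0<\mu_{p,1}(M,g)\le\mu_{p,2}(M,g)\le\cdots
\end{equation}
for the eigenvalues of $\Delta=\de\delta+\delta\de$ on coexact $p$-forms,
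repeated according to multiplicity. They are also its eigenvalues on exact
$(p+1)$-forms. Since $\mu_{p,k}=\mu_{n-p-1,k}$, the degrees
$p\le\frac{n-1}2$ determine all the nonzero eigenvalues.

\begin{theo}\label{th1}
Suppose that $n\ge4$. Let $N\ge1$ and $V,R>0$, and for each integer $p$
with $1\le p\le\frac n2-1$ let $0<a_{p,1}\le\cdots\le a_{p,N}$. There is a
smooth metric $g$ on $M$ such that
\begin{itemize}
\item $\mu_{p,k}(M,g)=a_{p,k}$ for $1\le k\le N$, and $\mu_{p,N+1}(M,g)>R$,
in each of these degrees;
\item $\mu_{\frac{n-1}2,1}(M,g)>R$ if $n$ is odd;
\item $\Vol(M,g)=V$.
\end{itemize}
\end{theo}

\begin{remark}
The main theorem of \cite{ja11} assumes $n\ge6$ and $a_{1,1}<a_{1,2}$. It
prescribes the volume and the degrees $1\le p\le[\frac{n-3}2]$, and makes
$\mu_{[\frac{n-1}2],1}$ larger than all the prescribed values. To recover
it, take $R=\max a_{p,k}$ if $n$ is odd. If $n$ is even, then
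$[\frac{n-1}2]=\frac n2-1$, and one chooses the $a_{\frac n2-1,k}$ larger
than the other data.
\end{remark}

The proof in \cite{ja11} makes the spectrum of $M$ converge to that of a
domain. It then builds suitable domains by induction on the dimension,
using Colin de Verdi\`ere's theorem for functions, the conformal lower
bound of \cite{ja07} and the metrics of \cite{gu04} and \cite{gp95}. We use
none of these results, and no boundary value problem. The numbers
$\mu_{p,k}^{-1/2}$ are the singular values of the linking form on exact
forms, which does not depend on the metric. We choose a link of spheres in
$M$ and dilate the metric in the directions normal to them. After
rescaling, a weak limit argument shows that only a weighted linking matrix
survives, in all degrees at once. Its weights are then adjusted by
Brouwer's theorem. Besides this theorem, the tools are Hodge theory on
closed manifolds, the min-max principle and elementary differential
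topology.

Several ingredients have antecedents. The fixed point argument is the
stability argument of Arnol'd and Colin de Verdi\`ere (\cite{cdv86},
\cite{cdv88}), and Lemma~\ref{weights} is a signed variant of the weighted
complete graphs of \cite{cdv87}. Formula~\eqref{dual} is a dual version of
the principle of Cheeger and Dodziuk \cite{do82}; in dimension~3 the
linking form is Arnol'd's helicity \cite{ak98}. Our dilation is a local
analogue, up to scale, of the collapse of the Hopf fibration, whose small
eigenvalue was observed by Colbois and Courtois \cite{cc90}. Storing volume
in a long cylinder is the idea of Gentile and Pagliara \cite{gp95}.

It is asked in \cite{ja11} whether, in dimension~3, the multiplicity of
$\mu_{1,k}$ is bounded in terms of $k$ and the topology. The same method,
with a different link, shows that it is not.

\begin{theo}\label{th2}
Suppose that $n=3$. Given $V,R>0$ and $0<a_1\le\cdots\le a_N$, there is a
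smooth metric $g$ of volume $V$ on $M$ such that $\mu_{1,k}(M,g)=a_k$ for
$1\le k\le N$ and $\mu_{1,N+1}(M,g)>R$.
\end{theo}

We leave one case untreated.

\begin{question}
For odd $n\ge5$, which multiplicities can be prescribed in degree
$\frac{n-1}2$?
\end{question}

Section~\ref{conv} proves the convergence to the linking matrix.
Section~\ref{presc} constructs the links and deduces Theorems~\ref{th1}
and~\ref{th2}.

\section{Convergence of the spectrum to that of a linking matrix}
\label{conv}

In this section $p$ is any degree with $1\le p\le n-2$.

\subsection{Characterization of the spectrum by the linking form}

Let $\E^j$ be the $L^2$ closure of the space of smooth exact $j$-forms. As
a topological vector space it does not depend on the metric. Let $K_g$ be
the inverse of the Laplacian on $\E^{p+1}$. This operator is compact,
positive and self-adjoint for the $L^2$ product
$\langle\cdot,\cdot\rangle_g$, and its eigenvalues are the
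$1/\mu_{p,k}(M,g)$. Each $\omega\in\E^{p+1}$ has the coexact primitive
$\delta K_g\omega$. The \emph{linking form} is defined by
\[
\Lk(\omega,\eta)=\int_M\varphi\wedge\eta,\qquad
\omega=\de\varphi\in\E^{p+1},\quad\eta\in\E^{n-p}.
\]
By Stokes' formula it does not depend on the primitive $\varphi$, hence not
on the metric, and $\Lk(\eta,\omega)=\pm\Lk(\omega,\eta)$ with a sign
depending only on the degrees.

\begin{proposition}\label{char}
For every metric $g$ and every $\omega\in\E^{p+1}$,
\begin{equation}\label{dual}
\langle K_g\omega,\omega\rangle_g^{1/2}
=\sup\{\Lk(\omega,\eta):\ \eta\in\E^{n-p},\ \|\eta\|_g\le1\}.
\end{equation}
The map $g\mapsto K_g$ is continuous from the $C^0$ topology to the
operator norm topology. If $\omega_\nu\to\omega$ and $\eta_\nu\to\eta$
weakly, then $\Lk(\omega_\nu,\eta_\nu)\to\Lk(\omega,\eta)$.
\end{proposition}

\begin{proof}
Put $\varphi=\delta K_g\omega$. Then
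$\|\varphi\|_g^2=\langle K_g\omega,\omega\rangle_g$ and
$*\varphi\in\E^{n-p}$, so \eqref{dual} is the Cauchy--Schwarz inequality
with its equality case. A small $C^0$ change of $g$ multiplies the $L^2$
norms by factors uniformly close to~1. By \eqref{dual} the same is true of
the quadratic form of $K_g$, and continuity follows. Finally $\delta K_g$
is compact, so $\delta K_g\omega_\nu\to\delta K_g\omega$ strongly, which
gives the last assertion.
\end{proof}

\subsection{Tubes and transverse forms}

A \emph{tube of codimension $\ell$}, where $1\le\ell\le n-1$, is an open
set $U\simeq S^{n-\ell}\times B^\ell$ parametrized by an orientation
preserving embedding of $S^{n-\ell}\times\overline{B^\ell}$ into a
coordinate ball of $M$. Tubes are called disjoint when their closures are.
We write $h$ for the round metric of volume~1 on the sphere, $\sigma$ for
its volume form, $y$ for the variable in the unit ball $B^\ell$, and
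$\de y=\de y^1\wedge\cdots\wedge\de y^\ell$. For each $\ell$ we fix a
smooth function $\chi\ge0$ of integral~1 with compact support in $B^\ell$.
By the Poincar\'e lemma with compact support, a closed form of degree less
than $n$ with compact support in a tube is exact on $M$.

Fix a finite family $(U_e)_{e\in E}$ of disjoint tubes of codimensions at
least~2, and let $E_\ell\subset E$ index those of codimension $\ell$. The
\emph{Thom form} of $U_e$ is the exact form $\tau_e=\chi(y)\,\de y$,
extended by zero.

We call $\omega\in\E^j$ \emph{transverse} if it has compact support in
$\bigcup_eU_e$ and is a multiple of $\de y$ in each $U_e$. Thus
$\omega=\alpha\wedge\de y$ there, where $\alpha$ is a form on the sphere
depending on $y$. The \emph{fluxes} of $\omega$ are the numbers
\[
x_e(\omega)=\int_{U_e}\sigma\wedge\omega,\qquad e\in E_j.
\]
The form $\tau_e$ is transverse; its flux is $1$ in $U_e$ and $0$ in the
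other tubes.

\begin{lem}\label{transverse}
If $\omega\in\E^{p+1}$ and $\eta\in\E^{n-p}$ are transverse, then
\[
\Lk(\omega,\eta)=\sum_{e\in E_{p+1},\ f\in E_{n-p}}
\Lk(\tau_e,\tau_f)\,x_e(\omega)\,x_f(\eta).
\]
\end{lem}

\begin{proof}
Both sides are continuous in $L^2$. Convolving in $y$ and applying the heat
operator of the sphere, we may therefore assume that $\omega$ and $\eta$
are smooth. By bilinearity and symmetry, it suffices to show that
$\Lk(\omega,\eta)=0$ when all the fluxes of $\eta$ vanish.

Let $\varphi$ be a smooth primitive of $\omega$. A tube of codimension
$\ell$, in which $\eta=\alpha\wedge\de y$, contributes
\[
\int_{B^\ell}\Bigl(\int_{S^{n-\ell}\times\{y\}}\varphi\wedge\alpha\Bigr)\de y
\]
to $\Lk(\omega,\eta)$. On each sphere $S^{n-\ell}\times\{y\}$, the form
$\varphi$ is closed because $\omega$ is a multiple of $\de y$, and $\alpha$
is closed because $\de\eta=0$.

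If $\ell>n-p$, then $\eta=0$ in the tube. If $\ell<n-p$, then $0<p<n-\ell$,
so $\varphi$ is exact on each sphere and the inner integral is zero. If
$\ell=n-p$, then $\alpha$ is a function of $y$ alone, and
$\int\alpha\,\de y=0$ by assumption. Moreover
$\int_{S^p\times\{y\}}\varphi$ is independent of $y$ by Stokes' formula:
since $\ell\ge2$, the form $\omega$ restricts to zero on the product of
$S^p$ with any segment. So the contribution vanishes in every case.
\end{proof}

\subsection{Spectral convergence}

Choose one more tube $S^{n-1}\times(-1,1)$, of codimension~1 and disjoint
from the $U_e$. We call it the \emph{neck}; its only role is to carry
volume. Let $g_0$ be a metric on $M$ equal to the product metric
$h+\sum_i(\de y^i)^2$ on each $U_e$ and on the neck. Given $t\ge1$,
$m\in(0,\infty)^E$ and $s\ge0$, define a smooth metric $g=g(t,m,s)$ as
follows. Outside these tubes, $g=g_0$. In a tube of codimension $\ell$,
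\[
g=h+w^{2/\ell}\sum_i(\de y^i)^2,\qquad
w=\begin{cases}1+t\,m_e\,\chi(y)&\text{on }U_e,\\
1+s\,\chi(y)&\text{on the neck.}\end{cases}
\]
The volume form in a tube is $w\,\sigma\wedge\de y$, so
\begin{equation}\label{vol}
\Vol(M,g)=\Vol(M,g_0)+t\sum_em_e+s.
\end{equation}
The forms $\theta_e=\tau_e/\|\tau_e\|_g$ have disjoint supports. Hence
$Jx=\sum_ex_e\theta_e$ defines a linear isometry $J$ from $\R^{E_{p+1}}$
into $(\E^{p+1},\|\cdot\|_g)$. The \emph{weighted linking matrix} $\Lambda$
has entries
\[
\Lambda_{ef}=\sqrt{m_em_f}\,\Lk(\tau_e,\tau_f),\qquad
e\in E_{p+1},\ f\in E_{n-p}.
\]

\begin{theo}\label{limit}
As $t\to\infty$,
\[
\bigl\|t^{-2}K_g-J\Lambda\Lambda^TJ^*\bigr\|_g\longrightarrow0,
\]
uniformly for $s\ge0$ and $m$ in a compact subset of $(0,\infty)^E$. If
$E_{p+1}$ or $E_{n-p}$ is empty, the second operator is understood to be
zero.
\end{theo}

\begin{proof}
We shall prove that
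\begin{equation}\label{goal}
t^{-1}\Lk(\omega,\eta)-\sum_{e,f}\Lambda_{ef}\,
\langle\omega,\theta_e\rangle_g\langle\eta,\theta_f\rangle_g
\longrightarrow0,
\end{equation}
uniformly in $m$ and $s$ and over smooth exact forms $\omega$, $\eta$ with
bounded $g$-norms. This suffices. Indeed, taking the supremum over
$\|\eta\|_g\le1$ and using \eqref{dual} gives
$\langle t^{-2}K_g\omega,\omega\rangle_g^{1/2}=|\Lambda^TJ^*\omega|+o(1)$
uniformly for $\|\omega\|_g\le1$. As $\Lambda$ is bounded, the quadratic
forms of the two self-adjoint operators then differ by $o(1)$ on the unit
ball. Below, $C$ denotes constants independent of $t$, $m$, $s$ and of the
forms.

\medskip
\emph{Step 1: we may assume that $\omega$ and $\eta$ vanish on the part of
the neck where $\chi>0$.}
On the neck write $\omega=a(y)+\de y\wedge b(y)$, where $a$ and $b$ are
forms on $S^{n-1}$, and let $\de_S$ be the differential of the sphere. Then
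$a(y)$ is exact and $\partial_ya=\de_Sb$. Let $G=\delta\Delta^{-1}$ on
$S^{n-1}$, extended by zero on harmonic forms. This operator is bounded in
$L^2$, and $\de_SG+G\de_S$ is the identity in degrees $1,\dots,n-2$, which
include the degree of $b$. Therefore $\beta=Ga-\de y\wedge Gb$ satisfies
\[
\de\beta=\de_SGa+\de y\wedge(G\de_Sb+\de_SGb)=\omega .
\]
The squared $g$-norm of $\omega$ on the neck is
$\int(w\|a\|_h^2+w^{-1}\|b\|_h^2)\,\de y$, and that of $\beta$ is given by
the same formula with $Ga$ and $Gb$. So $\|\beta\|_g\le C\|\omega\|_g$,
whatever the value of $s$.

Fix a function $\zeta(y)$ with compact support in $(-1,1)$, equal to~1 near
the support of $\chi$. Put
\[
\omega'=\omega-\de(\zeta\beta)=(1-\zeta)\omega-\de\zeta\wedge\beta .
\]
This exact form vanishes on the part of the neck where $\chi>0$, equals
$\omega$ off the neck, and satisfies $\|\omega'\|_g\le C\|\omega\|_g$.
Furthermore
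\[
|\Lk(\omega-\omega',\eta)|=\Bigl|\int_M\zeta\beta\wedge\eta\Bigr|
\le C\|\omega\|_g\|\eta\|_g .
\]
So replacing $\omega$ by $\omega'$ changes the expression in \eqref{goal}
by $O(1/t)$. The same argument applies to $\eta$, whose degree also lies
between $2$ and $n-1$.

\medskip
\emph{Step 2: weak limits are transverse.}
Take any sequence of data $(t,m,s,\omega,\eta)$ as in Step~1, with
$t\to\infty$. It is enough to prove \eqref{goal} along a subsequence.

In a tube $U_e$ of codimension $\ell$, split a form into components
according to the number $r$ of factors $\de y^i$. These components are
orthogonal for $g$ and for $g_0$, and each satisfies
\[
|\cdot|_g^2\,\de v_g=w^{1-2r/\ell}\,|\cdot|_{g_0}^2\,\de v_{g_0}.
\]
Since $1\le w\le Ct$ and $\ell\ge2$, the weight $w^{1-2r/\ell}$ is always
at least $(Ct)^{-1}$, and it is at least $(Ct)^{-1+2/\ell}$ when $r<\ell$.
Off the subsets $\{\chi>0\}$ of the $U_e$, we have $g=g_0$ wherever
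$\omega\ne0$, by Step~1.

It follows that $t^{-1/2}\omega$ is bounded in $L^2(g_0)$. It also follows
that its components with $r<\ell$ tend to zero in $L^2(g_0)$, as does its
restriction to the complement of these subsets. Along a subsequence,
$t^{-1/2}\omega$ thus converges weakly to a transverse form
$\omega_\infty\in\E^{p+1}$ that vanishes where $\chi=0$. In the same way
$t^{-1/2}\eta$ converges weakly to a transverse form $\eta_\infty$.

\medskip
\emph{Step 3: passage to the limit.}
By Proposition~\ref{char}, the first term of \eqref{goal} tends to
$\Lk(\omega_\infty,\eta_\infty)$. For the second, let $e\in E_{p+1}$ and
put $\kappa=tm_e\chi/(1+tm_e\chi)$. This function lies between 0 and 1 and
tends pointwise, hence in $L^2$, to the indicator function of $\{\chi>0\}$.
The weight for $r=\ell$ is $w^{-1}$, so
\[
tm_e\|\tau_e\|_g^2=\int\kappa\chi\,\de y\longrightarrow1,\qquad
tm_e\langle\omega,\tau_e\rangle_g=\int_{U_e}\kappa\,\sigma\wedge\omega .
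\]
Consequently
\[
\sqrt{m_e}\,\langle\omega,\theta_e\rangle_g
=(1+o(1))\int_{U_e}\kappa\,\sigma\wedge t^{-1/2}\omega
\longrightarrow x_e(\omega_\infty),
\]
and likewise
$\sqrt{m_f}\,\langle\eta,\theta_f\rangle_g\to x_f(\eta_\infty)$. By
Lemma~\ref{transverse}, the two terms of \eqref{goal} have the same limit.
\end{proof}

\section{Prescription of the spectrum}\label{presc}

We first explain how to pass from an approximate prescription to an exact
one. For each degree $p$ to be prescribed, put
$D_p=\diag(1/a_{p,1},\dots,1/a_{p,N})$, and let $D=(D_p)_p$. Let
$\mathcal C$ be the cube of families $A=(A_p)_p$ of symmetric $N\times N$
matrices whose entries differ from those of $D$ by at most $\rho$. We take
$\rho>0$ so small that all these matrices are positive definite.

\begin{lem}\label{stable}
Suppose that for all large $t$ we are given metrics $g_{t,A}$ and linear
isometries $J_p$ from $\R^N$ into $(\E^{p+1},\|\cdot\|_{g_{t,A}})$, both
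depending continuously on $A\in\mathcal C$. Suppose that
\[
\varepsilon(t)=\sup_{p,A}\bigl\|t^{-2}K_{g_{t,A}}-J_pA_pJ_p^*
\bigr\|_{g_{t,A}}\longrightarrow0 .
\]
Then for every large $t$ there is $A\in\mathcal C$ such that the metric
$t^{-2}g_{t,A}$ satisfies $\mu_{p,k}=a_{p,k}$ for $k\le N$ and
$\mu_{p,N+1}>R$, in each of the given degrees.
\end{lem}

\begin{proof}
Fix $p$ and write $T=t^{-2}K_{g_{t,A}}$. The eigenvalues of $T$ are the
$1/\mu_{p,k}(M,t^{-2}g_{t,A})$. Let $c>0$ be a lower bound for the
eigenvalues of $A_p$ on $\mathcal C$, and take $t$ so large that
$\varepsilon=\varepsilon(t)<\min(c/4,1/R)$. By the min-max principle, the
$N$ largest eigenvalues of $T$ are at least $c-\varepsilon$ and the others
are at most $\varepsilon$. In particular $\mu_{p,N+1}>R$.

Let $\Pi$ be the spectral projection associated with the $N$ largest
eigenvalues. It is continuous in $A$, by this gap and
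Proposition~\ref{char}. From $\|TJ_p-J_pA_p\|\le\varepsilon$ and
$\|(1-\Pi)T\|\le\varepsilon$ we get $\|(1-\Pi)J_p\|\le2\varepsilon/c$. The
Gram--Schmidt process applied to $\Pi J_p$ therefore yields an isometry
$I_p$ from $\R^N$ onto the range of $\Pi$, continuous in $A$, with
$I_p=J_p+O(\varepsilon)$. The symmetric matrix $\Phi_p(A)=I_p^*TI_p$ is
continuous in $A$, its eigenvalues are the $N$ largest eigenvalues of $T$,
and $\Phi_p(A)=A_p+O(\varepsilon)$ uniformly on $\mathcal C$.

Put $\Phi=(\Phi_p)_p$. For large $t$, the map $A\mapsto D+A-\Phi(A)$ sends
$\mathcal C$ into itself. By Brouwer's theorem it has a fixed point, and
there $\Phi(A)=D$.
\end{proof}

The next two lemmas provide the weights and the link. Let $u_1,\dots,u_N$
be the standard basis of $\R^N$, and let $\Gamma$ consist of the vectors
$u_i$ and $u_i\pm u_j$ for $i<j$.

\begin{lem}\label{weights}
Near any positive definite diagonal matrix there are positive continuous
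functions $m_v$, $v\in\Gamma$, of a symmetric matrix $A$, such that
$A=\sum_{v\in\Gamma}m_v(A)\,vv^T$.
\end{lem}

\begin{proof}
Fix $b>0$ such that $2Nb$ is smaller than all the diagonal entries of the
given matrix. Take $m_{u_i\pm u_j}=b\pm\frac12A_{ij}$ and
$m_{u_i}=A_{ii}-2(N-1)b$.
\end{proof}

\begin{lem}\label{link}
Let $1\le p<\frac n2$. Every coordinate ball of $M$ contains disjoint tubes
$U_1,\dots,U_N$ of codimension $p+1$ and $U_v$, $v\in\Gamma$, of
codimension $n-p$, such that $\Lk(\tau_i,\tau_v)=v_i$, the $i$-th
coordinate of $v$.
\end{lem}

\begin{proof}
Choose disjoint standard tubes $U_1,\dots,U_N$ in the ball. The complement
$\Omega$ of their closures in the ball is connected, because $p+1\ge2$. A
primitive $\varphi_i$ of $\tau_i$ is closed on $\Omega$. A meridian
$\{z\}\times\partial B^{p+1}$ of $U_j$, pushed slightly into $\Omega$, is a
$p$-sphere. By Stokes' formula the integral of $\varphi_i$ over it is
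$\pm1$ if $i=j$ and $0$ otherwise. Joining suitably oriented meridians
along paths, we obtain for each $v$ a map $S^p\to\Omega$ over which each
$\varphi_i$ has integral $v_i$.

Since $2p<n$, a small perturbation turns these maps into disjoint
embeddings. Their normal bundles are stably trivial and have rank $n-p>p$,
so they are trivial. Let the $U_v$ be thin tubular neighbourhoods of these
oriented spheres. Then
\[
\Lk(\tau_i,\tau_v)=\int_{B^{n-p}}\Bigl(\int_{S^p\times\{y\}}\varphi_i\Bigr)
\chi(y)\,\de y=v_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Place the links of Lemma~\ref{link}, one for each $1\le p\le\frac n2-1$, in
disjoint balls. We have $p+1\le\frac n2$ and $n-p\ge\frac n2+1$. So the
tubes of codimension $p+1$ are exactly the $U_i$ of the $p$-th link, those
of codimension $n-p$ are exactly its $U_v$, and no tube has codimension
$\frac{n+1}2$.

Take $\rho$ small enough for Lemma~\ref{weights} to apply to each $A_p$,
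$A\in\mathcal C$. In the $p$-th link, give the weight $1$ to $U_i$ and the
weight $m_v(A_p)$ to $U_v$. In degree $p$ we then have
$\Lambda_{iv}=\sqrt{m_v(A_p)}\,v_i$, so that
\[
\Lambda\Lambda^T=\sum_{v\in\Gamma}m_v(A_p)\,vv^T=A_p .
\]
Let $g_{t,A}=g(t,m,s)$, where
\begin{equation}\label{s}
s=t^nV-\Vol(M,g_0)-t\sum_em_e .
\end{equation}
This number is continuous in $A$, and positive on $\mathcal C$ for large
$t$. By \eqref{vol}, the metric $t^{-2}g_{t,A}$ has volume $V$.

Theorem~\ref{limit} gives the hypothesis of Lemma~\ref{stable}, and that
lemma gives the required eigenvalues for $p\le\frac n2-1$. If $n$ is odd
and $p=\frac{n-1}2$, then $E_{p+1}$ is empty. Theorem~\ref{limit} then says
that $\mu_{p,1}(M,t^{-2}g_{t,A})\to\infty$ uniformly in $A$, so this
eigenvalue exceeds $R$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Here $p=1$, the form $\Lk$ is symmetric, and the same solid tori index the
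rows and the columns of $\Lambda$. We choose disjoint solid tori $U_v$,
$v\in\Gamma$, in a ball, with
\[
\Lk(\tau_v,\tau_{v'})=v\cdot v'\qquad\text{for all }v,v'\in\Gamma .
\]
To obtain the entries off the diagonal, construct the tori one after
another, joining meridians of the previous ones as in Lemma~\ref{link}. For
the diagonal, recall from the proof of Lemma~\ref{transverse} that the
integral of a primitive of $\tau_v$ over $S^1\times\{y\}$ does not depend
on $y$. Taking $y$ outside the support of $\chi$, we see that
$\Lk(\tau_v,\tau_v)$ is the linking number of the core of $U_v$ with a
parallel circle. Twisting the parametrization of $U_v$ makes this any
integer we wish, and does not affect the other entries.

Put $D=\diag(1/a_1,\dots,1/a_N)$ and apply Lemma~\ref{weights} near
$D^{1/2}$. For $\rho$ small and $A\in\mathcal C$, give $U_v$ the weight
$m_v=m_v(A^{1/2})$. Let $X$ be the matrix with columns $\sqrt{m_v}\,v$, so
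that $XX^T=A^{1/2}$ and $\Lambda=X^TX$. Then $Q=X^TA^{-1/4}$ is an isometry
from $\R^N$ into $\R^\Gamma$, and $\Lambda\Lambda^T=QAQ^T$. Define $s$ by
\eqref{s}. By Theorem~\ref{limit}, Lemma~\ref{stable} applies with the
isometry $JQ$, and the resulting metric has volume $V$.
\end{proof}

\end{document}
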